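\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainteo}{Theorem}
\renewcommand{\themainteo}{\Alph{mainteo}}
\newtheorem{mainprop}[mainteo]{Proposition}
\newtheorem{lema}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Sys}{\mathrm{Sys}^{\mathrm{Hol}}_{n-1}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Vol}{\mathrm{Vol}}

\title[The Isosystolic Inequality by Counting Polynomials]{The Isosystolic
Inequality for Gauduchon Metrics on $\mathbb{C}P^{\MakeLowercase{n}}$ by
Counting Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L.~L.~Junior proved that, among Gauduchon metrics on $\CP^n$ close to the
K\"ahler ones, the volume-normalized holomorphic $(n-1)$-systole is smallest
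exactly at the K\"ahler metrics. We give a short and elementary proof, valid
for all Gauduchon metrics. It consists in packing $\CP^n$ with small balls and
passing an algebraic hypersurface through their centers. No second variation is
computed and no differential equation is solved.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a closed K\"ahler manifold, both the total volume and the areas of complex
hypersurfaces are determined by cohomology. For a general Hermitian metric this
is no longer so, and one may ask which inequalities between the two survive.

On $\CP^n$, $n\geq 2$, with its standard complex structure, this question was
studied by L.~L.~Junior \cite{Junior25}. A \emph{holomorphic $(n-1)$-chain} is a
finite sum $C=\sum c_jZ_j$ of distinct irreducible complex hypersurfaces with
integer coefficients, and its area is $\sum|c_j|\Area_g(Z_j)$. The
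\emph{holomorphic $(n-1)$-systole} $\Sys(g)$ of a Hermitian metric $g$ is the
infimum of the areas of the homologically non-trivial such chains, and its
scale-invariant version is
\[
\rho(g)\doteq\frac{\Sys(g)}{\Vol(g)^{\frac{n-1}{n}}}.
\]
A Hermitian metric with fundamental form $\omega$ is \emph{Gauduchon} if
$\partial\bar\partial\omega^{n-1}=0$. We write $\mathscr{G}(\CP^n)$ for the set
of these metrics, $\mathscr{K}(\CP^n)$ for the subset of K\"ahler metrics, and
$g_{FS}$ for the Fubini--Study metric.

The main theorem of \cite{Junior25}, Theorem~A there, provides a $C^3$-open set
$\mathcal{U}\subset\mathscr{G}(\CP^n)$ containing $\mathscr{K}(\CP^n)$ on which
$\rho\geq\rho(g_{FS})$, with equality precisely at the K\"ahler metrics. Its
proof extends an earlier analysis of balanced metrics \cite{Junior23}. It goes
through Banach charts, a Hodge-theoretic splitting of the tangent space, the
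Hessian of $\rho$, and an $L^2$ estimate for a Taylor remainder. We prove the
theorem directly, with $\mathcal{U}=\mathscr{G}(\CP^n)$.

\begin{mainteo}\label{thmA}
Let $n\geq2$. Every $g\in\mathscr{G}(\CP^n)$ satisfies
\[
\rho(g)\geq\rho(g_{FS}),
\]
and equality holds if and only if $g\in\mathscr{K}(\CP^n)$.
\end{mainteo}

For a Gauduchon metric, every hypersurface of degree $k$ has $k$ times the area
of a hyperplane. Hence, to bound the systole from below, it is enough to find
\emph{one} hypersurface whose area is large compared with its degree. Such
hypersurfaces exist for every Hermitian metric.

\begin{mainprop}\label{propB}
Let $\omega$ be the fundamental form of any Hermitian metric on $\CP^n$, and let
$0<v<\int_{\CP^n}\omega^n$. For every sufficiently large $k$ there is an
effective divisor $Z$ of degree $k$ such that
\[
\int_Z\omega^{n-1}\geq k\,v^{\frac{n-1}{n}}.
\]
\end{mainprop}

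To construct $Z$, we fill most of the volume with disjoint, nearly Euclidean
balls and ask a polynomial to vanish to high order at their centers. A count of
coefficients tells us which orders can be imposed, and Lelong's inequality turns
them into area. The count and the area bound match exactly, so the constant is
sharp. Once the inequality is known for all Gauduchon metrics, the equality case
follows from a first variation.

The inequality in Theorem~\ref{thmA} can also be extracted from known results,
and the contribution of this note is the elementary proof. For $n=2$ it follows
from N.~Buchdahl's Hodge index inequality \cite{Buchdahl}. In any dimension,
S.-T.~Yau's solution of the Calabi conjecture \cite{Yau} gives a K\"ahler form in
the Fubini--Study class with volume form proportional to $\omega^n$, and one can
compare it with $\omega$ by the arithmetic-geometric mean inequality. For this
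Khovanskii--Teissier argument see J.~Xiao \cite[Proposition~2.4 and \S4]{Xiao},
and compare D.~Popovici \cite[\S3]{Popovici}. A related use of a linear elliptic
equation, to estimate holomorphic Morse integrals, appears in \cite[\S5]{Morse}.
The argument via \cite{Yau} is quick to state, but all of its difficulty lies in
solving the complex Monge--Amp\`ere equation. In our proof that step is replaced
by a finite homogeneous linear system with more unknowns than equations, and
elliptic theory is not used at all.

The ingredients of Proposition~\ref{propB} are classical. Passing a holomorphic
curve through the centers of disjoint balls and bounding its area in each ball is
M.~Gromov's method for obstructing symplectic packings \cite{Gromov}, developed
by D.~McDuff and L.~Polterovich \cite{MP}. Disjoint balls are used in a similar
way in the Gromov--Guth lower bounds for widths \cite{Guth}. Producing singular
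divisors by counting conditions is standard in algebraic geometry
\cite[\S1.1]{Lazarsfeld}. We have not found these ideas combined to prove the
inequality above.

\subsection*{Organization of the paper}
Section~\ref{sec:areas} recalls the classical facts we need and proves
Proposition~\ref{propB}. Section~\ref{sec:iso} computes the systole of a
Gauduchon metric and proves Theorem~\ref{thmA}.

\section{Hypersurfaces of Large Area}\label{sec:areas}

In this section we fix notation and then construct the divisors of
Proposition~\ref{propB}. The Gauduchon condition plays no role here.

\subsection*{Preliminaries}
We identify a Hermitian metric with its fundamental form $\omega$, and set
\[
V(\omega)\doteq\int_{\CP^n}\omega^n=n!\,\Vol(g).
\]
In homogeneous coordinates $x=(x_0,\dots,x_n)$ we take
$\omega_{FS}=\frac{i}{2\pi}\partial\bar\partial\log|x|^2$, so that
$V(\omega_{FS})=1$. The chart $\{x_0\neq0\}$, which has full measure, is
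identified with $\C^n$. On $\C^n$ we write
\[
\omega_0\doteq\frac{i}{2}\sum_{l=1}^n dz_l\wedge d\bar z_l,
\qquad
B(a)\doteq\{z:\pi|z|^2<a\},
\qquad\text{so that}\quad
\int_{B(a)}\omega_0^n=a^n.
\]

The zero divisor of a non-zero polynomial $f$ is denoted by $Z_f$, and integrals
over it are counted with multiplicity. We use the following textbook facts; see
\cite{GH} for the first three and \cite[\S1.5]{EG} for the last.
\begin{itemize}
\item \emph{Wirtinger's formula.} The area element of a complex hypersurface is
the restriction of $\omega^{n-1}/(n-1)!$.
\item \emph{Chow's theorem.} Every irreducible complex hypersurface of $\CP^n$ is
the zero divisor of a homogeneous polynomial.
\item \emph{The Poincar\'e--Lelong formula.} As currents,
$[Z_f]=\frac{i}{\pi}\partial\bar\partial\log|f|$.
\item \emph{Vitali's covering theorem.} Every open subset of Euclidean space is,
up to a null set, a countable union of disjoint balls contained in it.
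\end{itemize}

We also need P.~Lelong's inequality \cite{Lelong}, \cite[Chapter~3, \S2]{GH}.
For hypersurfaces its proof takes a few lines, which we recall.

\begin{lema}[Lelong]\label{lelong}
If a non-zero polynomial $f$ on $\C^n$ vanishes to order at least $m$ at the
origin, then for every $a>0$
\[
\int_{Z_f\cap B(a)}\omega_0^{n-1}\geq m\,a^{n-1}.
\]
\end{lema}

\begin{proof}
Let $M(r)$ be the mean of the subharmonic function $\log|f|$ over the sphere
$|z|=r$, whose area is $2\pi^nr^{2n-1}/(n-1)!$. For $a=\pi r^2$, the
Poincar\'e--Lelong formula and Green's formula give
\[
\int_{Z_f\cap B(a)}\omega_0^{n-1}
=\frac{(n-1)!}{2\pi}\int_{B(a)}\Delta\log|f|
=a^{n-1}\,rM'(r),
\]
where $M'$ is the left derivative. For each unit vector $u$, the function
$\zeta\mapsto f(\zeta u)/\zeta^m$ is holomorphic on $\C$, so the mean of
$\log|f(\zeta u)/\zeta^m|$ over the circle $|\zeta|=r$ is non-decreasing in $r$.
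Averaging over $u$, we see that $M(r)-m\log r$ is non-decreasing. Thus
$rM'(r)\geq m$.
\end{proof}

\subsection*{Packing and Counting}
The first step is to exhaust the volume by Euclidean balls.

\begin{lema}\label{packing}
Let $\omega$ be a Hermitian metric on $\CP^n$ and let $0<v<V(\omega)$. There are
finitely many numbers $a_j>0$ and complex affine automorphisms $\phi_j$ of
$\C^n$ such that the sets $\phi_j(B(a_j))$ are pairwise disjoint,
\[
\phi_j^*\omega\geq\omega_0\ \text{ on }B(a_j),
\qquad\text{and}\qquad
\sum_j a_j^n>v.
\]
\end{lema}

\begin{proof}
Choose a compact cube $K\subset\C^n$ and $\lambda\in(0,1)$ with
$\lambda^{2n}\int_K\omega^n>v$. Cut $K$, up to a null set, into finitely many
disjoint open cubes $Q$, and let $\omega_Q$ be the form with constant
coefficients that equals $\lambda\omega$ at the center of $Q$. If the cubes are
small enough, uniform continuity gives $\lambda^2\omega\leq\omega_Q\leq\omega$ on
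each $Q$. In particular, $\sum_Q\int_Q\omega_Q^n>v$.

In suitable complex linear coordinates $\omega_Q$ becomes $\omega_0$. By Vitali's
theorem in these coordinates, $Q$ is, up to a null set, a countable disjoint
union of sets $\phi(B(a))$ with $\phi$ complex affine and
$\phi^*\omega_Q=\omega_0$. On such a set $\omega_Q^n$ has integral $a^n$.
Therefore the numbers $a^n$, taken over all the balls in all the cubes, add up to
more than $v$, and finitely many of them already do.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propB}]
Take $a_j$ and $\phi_j$ from Lemma~\ref{packing}, and define $s>0$ by
$s^n=\sum_ja_j^n$, so that $s^n>v$. Given $k$, put
\[
m_j\doteq\left\lceil\frac{ka_j}{s}\right\rceil-n,
\qquad\text{so that}\qquad
\frac{ka_j}{s}\leq m_j+n<\frac{ka_j}{s}+1.
\]
We take $k$ large enough that every $m_j$ is positive.

The polynomials of degree at most $k$ on $\C^n$ form a vector space of dimension
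$\binom{k+n}{n}$. Vanishing to order at least $m_j$ at $\phi_j(0)$ amounts to
$\binom{m_j+n-1}{n}$ linear equations, one for each Taylor coefficient of degree
less than $m_j$. Since
\[
\sum_j\binom{m_j+n-1}{n}
\leq\sum_j\frac{(m_j+n-1)^n}{n!}
\leq\frac{k^n}{n!}\sum_j\frac{a_j^n}{s^n}
=\frac{k^n}{n!}
<\binom{k+n}{n},
\]
some polynomial $f\neq0$ satisfies all these equations. Let $Z$ be the divisor on
$\CP^n$ of the homogeneous polynomial $x_0^kf(x_1/x_0,\dots,x_n/x_0)$. It has
degree $k$ and agrees with $Z_f$ on $\C^n$.

The sets $\phi_j(B(a_j))$ are disjoint, and $\phi_j^*\omega\geq\omega_0$ on
$B(a_j)$. Hence Lemma~\ref{lelong}, applied to each $f\circ\phi_j$, yields
\[
\int_Z\omega^{n-1}
\geq\sum_j\int_{Z_{f\circ\phi_j}\cap B(a_j)}\omega_0^{n-1}
\geq\sum_jm_j\,a_j^{n-1}
\geq k\,s^{n-1}-n\sum_ja_j^{n-1}.
\]
The last sum does not depend on $k$, and $s^{n-1}>v^{\frac{n-1}{n}}$. So the
right-hand side exceeds $k\,v^{\frac{n-1}{n}}$ when $k$ is large.
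\end{proof}

\section{The Isosystolic Inequality}\label{sec:iso}

We now bring in the Gauduchon condition. It is used to express the systole
through the integral
\[
D(\omega)\doteq\int_{\CP^n}\omega^{n-1}\wedge\omega_{FS}.
\]
The formula for $\rho$ below is also found in \cite[\S3]{Junior25}; we derive it
independently.

\begin{lema}\label{degree}
Let $g\in\mathscr{G}(\CP^n)$ have fundamental form $\omega$. If $P\neq0$ is a
homogeneous polynomial of degree $k$, then
\begin{equation}\label{eq:degree}
\int_{Z_P}\omega^{n-1}=k\,D(\omega).
\end{equation}
Consequently,
\begin{equation}\label{eq:rho}
\frac{\rho(g)}{\rho(g_{FS})}=\frac{D(\omega)}{V(\omega)^{\frac{n-1}{n}}}.
\end{equation}
\end{lema}

\begin{proof}
The function $u=\log\big(|P(x)|/|x|^k\big)$ is well defined and integrable on
$\CP^n$, and the Poincar\'e--Lelong formula reads
$[Z_P]=k\,\omega_{FS}+\frac{i}{\pi}\partial\bar\partial u$. Pairing this with
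$\omega^{n-1}$ and using $\partial\bar\partial\omega^{n-1}=0$ gives
\eqref{eq:degree}.

By Chow's theorem and Wirtinger's formula, the area of an irreducible
hypersurface is then a positive integer multiple of $D(\omega)/(n-1)!$. So every
non-zero holomorphic chain has at least this area. A hyperplane is homologically
non-trivial and has exactly this area. Thus $\Sys(g)=D(\omega)/(n-1)!$, and
\eqref{eq:rho} follows because $D(\omega_{FS})=V(\omega_{FS})=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
\emph{The inequality.} Let $\omega$ be Gauduchon. Proposition~\ref{propB} and
\eqref{eq:degree} give $D(\omega)\geq v^{\frac{n-1}{n}}$ for every
$0<v<V(\omega)$. Therefore
\begin{equation}\label{eq:main}
D(\omega)\geq V(\omega)^{\frac{n-1}{n}},
\end{equation}
which by \eqref{eq:rho} says that $\rho(g)\geq\rho(g_{FS})$.

\smallskip
\emph{K\"ahler metrics give equality.} If $d\omega=0$, then
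$[\omega]=c\,[\omega_{FS}]$ in $H^2(\CP^n,\mathbb{R})\cong\mathbb{R}$, for some
$c>0$. Hence $D(\omega)=c^{n-1}$ and $V(\omega)=c^n$.

\smallskip
\emph{Equality forces the metric to be K\"ahler.} Suppose that $\omega$ gives
equality in \eqref{eq:main}. Let $\gamma$ be any smooth form of type
$(n-2,n-1)$, and consider the real $(n-1,n-1)$-form
$\Theta\doteq\partial\gamma+\bar\partial\bar\gamma$. For small $|t|$ there is a
Hermitian metric $\omega_t$, depending smoothly on $t$ and equal to $\omega$ at
$t=0$, such that
\begin{equation}\label{eq:path}
\omega_t^{n-1}=\omega^{n-1}+t\,\Theta.
\end{equation}
This is pointwise linear algebra, as observed by M.~L.~Michelsohn
\cite{Michelsohn}. Indeed, in suitable bases the $(n-1)$-th power is the map
$H\mapsto(\det H)H^{-1}$ on positive definite Hermitian matrices, which has the
smooth inverse $A\mapsto(\det A)^{\frac{1}{n-1}}A^{-1}$.

Since $\partial\bar\partial\Theta=0$, each $\omega_t$ is Gauduchon. Since
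$\omega_{FS}$ is closed, Stokes' theorem gives $D(\omega_t)=D(\omega)$. Applying
\eqref{eq:main} to $\omega_t$, we get
\[
V(\omega_t)\leq D(\omega)^{\frac{n}{n-1}}=V(\omega),
\]
so $V(\omega_t)$ has a maximum at $t=0$. Differentiating \eqref{eq:path} at $t=0$
gives $(n-1)\,\dot\omega\wedge\omega^{n-2}=\Theta$. Hence, by Stokes' theorem
again,
\[
0=\frac{d}{dt}\Big|_{t=0}V(\omega_t)
=n\int_{\CP^n}\dot\omega\wedge\omega^{n-1}
=\frac{n}{n-1}\int_{\CP^n}\Theta\wedge\omega
=\frac{2n}{n-1}\,\mathrm{Re}\int_{\CP^n}\gamma\wedge\partial\omega.
\]
The same holds with $i\gamma$ in place of $\gamma$, so
$\int_{\CP^n}\gamma\wedge\partial\omega=0$ for every $\gamma$. The wedge pairing
between the types $(n-2,n-1)$ and $(2,1)$ is non-degenerate, and so
$\partial\omega=0$. As $\omega$ is real, $d\omega=0$.
\end{proof}

\begin{obs}
Proposition~\ref{propB} uses only the continuity of $\omega$, and this section
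uses only two derivatives of it. Theorem~\ref{thmA} therefore holds for Gauduchon
metrics of class $C^2$, and in particular in the H\"older spaces $C^{2,\nu}$
considered in \cite{Junior25}.
\end{obs}

\end{document}
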